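\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FC}{\overline{FC}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ap}{\alpha}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Distal actions on compact groups and Dietzmann's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raja proved that a generalized $\FC$-group $\Ga$ acts distally on a compact
metrizable group $K$ whenever each of its elements does. We give a short
proof that has no division into cases and uses no structure theorem for
$K$ or for $\Ga$. The main step is a version of Dietzmann's lemma for
orbits. The proof does not need metrizability, and it shows that it is
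enough to test a finite subset of $\Ga$ that does not depend on the action.
\end{abstract}

\section{Introduction}

Throughout, compact and locally compact groups are Hausdorff, and
automorphisms are continuous. When we say that a topological group $\Ga$
acts on a compact group $K$, we mean that it acts by automorphisms and that
the map $\Ga\times K\to K$ is continuous. We write $\gen{S}$ for the group
generated by $S$.

\begin{definition}
The group $\Ga$ is \emph{distal} on $K$ if $x=e$ is the only point of $K$
with $e\in\overline{\Ga x}$. An automorphism $\ap$ is \emph{distal} on $K$
if $\gen{\ap}$ is.
\end{definition}

A group of distal automorphisms need not be distal, as the shift action of
an infinite torsion group $\Ga$ on $({\mathbb Z}/2{\mathbb Z})^\Ga$ shows.
This cannot happen for linear actions on finite-dimensional real vector
spaces \cite{CG}, or for actions on connected Lie groups \cite{Ab}. For
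actions on arbitrary compact groups one restricts the acting group instead.

\begin{definition}
A \emph{generalized $\FC$-group} is a locally compact group $\Ga$ with
closed normal subgroups
$\Ga=\Ga_0\supset\Ga_1\supset\cdots\supset\Ga_n=\{e\}$ such that every
factor $\Ga_i/\Ga_{i+1}$ is compactly generated and has relatively compact
conjugacy classes.
\end{definition}

Polycyclic groups are examples, and so are compactly generated groups of
polynomial growth \cite{Lo}. Our subject is the following local to global
correspondence, which is Theorem 3.1 of \cite{Ra1}.

\medskip
\noindent{\bf Raja's Theorem:} Let a generalized $\FC$-group $\Ga$ act on a
compact metrizable group $K$. Then $\Ga$ is distal on $K$ if and only if
every $\ap\in\Ga$ is distal on $K$.
\medskip

The proof in \cite{Ra1} has three cases. For abelian $K$ it uses the
structure theorem that a totally disconnected generalized $\FC$-group is
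compact-by-(virtually polycyclic) \cite[Proposition 2.8]{JR}. Connected
groups are reduced to abelian ones by means of maximal pro-tori and a
decomposition of ${\rm Aut}(K)$. The general case needs, in addition, the
invariant open subgroups constructed in \cite{JR}. A similar division into
cases is used in \cite{Ra2} to show that a finitely generated abelian group
is distal when its generators are. Raja and Shah
\cite[Theorem 3.6]{RS} gave a second proof, which extends the theorem to
actions on all locally compact groups. For compact $K$ it combines the same
structure theorem with Iwasawa's description of the identity component of
${\rm Aut}(K)$, the descending chain condition of \cite{KS}, and the
theorem for Lie groups.

We keep Raja's plan, which is to find a non-trivial finite orbit in the
dual of each non-trivial invariant subgroup, adding one automorphism at a
time \cite[Proposition 2.1, Lemmas 2.1 and 4.1]{Ra1}. In \cite{Ra1} each
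new automorphism has to normalize the group obtained so far, and the
structure theorem is needed to arrange this. We avoid the requirement by
two observations about a group with relatively compact conjugacy classes
acting on a discrete set. First, the periodic points of any one element
form a set invariant under the whole group. Second, if the group is
compactly generated, a point that is periodic for finitely many suitable
elements has a finite orbit. The second observation comes from the proof of
a classical result \cite[14.5.7]{Ro}.

\medskip
\noindent{\bf Dietzmann's Lemma:} A finite conjugation-invariant set of
elements of finite order in a group generates a finite subgroup.
\medskip

Section 2 proves the facts we need about a single distal automorphism, and
Section 3 proves the two observations. Raja's Theorem follows in Section 4.
These three sections rely only on the Peter--Weyl theory (see \cite{HR}),
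the Stone--Weierstrass theorem and the Ellis--Numakura lemma.

Two further results are announced in the abstract of \cite{Ra1}, both for
connected finite-dimensional $K$. For completeness, Section 5 derives them
by classical arguments on linear groups. It is not needed for Raja's
Theorem.

\section{Distal automorphisms and characters}

In this section we show that a distal automorphism has many periodic
characters. The arguments are standard.

If a group $H$ acts on a set $X$, we denote by $X_H$ the set of points with
finite $H$-orbit, and we put $X_\ap=X_{\gen{\ap}}$.

For a compact group $K$, let $\hat K$ be the set of characters
$\chi=\tr\pi$ of the continuous irreducible unitary representations $\pi$
of $K$, and put $\ker\chi=\ker\pi$. An action of $\Ga$ on $K$ gives an
action $\ap\chi=\chi\circ\ap^{-1}$ on $\hat K$. \emph{Its stabilizers are
open}, because $\ap\mapsto\ap\chi$ is continuous for the uniform norm and
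$\hat K$ is orthonormal in $L^2(K)$.

Call $A\subset\hat K$ \emph{tensor closed} if it contains the trivial
character $1$ and, for all $\chi,\psi\in A$, it contains $\bar\chi$ and the
irreducible constituents of $\chi\psi$. Such a set is \emph{non-trivial} if
it is not $\{1\}$. Intersections of tensor closed sets are tensor closed.
For every group $H$ acting on $K$, the set $\hat K_H$ is tensor closed:
if $\chi,\psi\in\hat K_H$, then a subgroup of finite index fixes both, so
it fixes $\bar\chi$ and permutes the finitely many constituents of
$\chi\psi$.

The first lemma goes back to Ellis \cite{El}. Its proof uses the
Ellis--Numakura lemma, which says that a non-empty compact Hausdorff
semigroup in which all maps $p\mapsto pq$ are continuous contains an
idempotent.

\begin{lemma}\label{quot}
If $\ap$ is distal on a compact group $K$, then it is distal on $K/M$ for
every $\ap$-invariant closed normal subgroup $M$.
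\end{lemma}

\begin{proof}
The closure $E$ of $\gen{\ap}$ in $K^K$ is a compact semigroup under
composition, with $p\mapsto pq$ continuous. Its elements are abstract
endomorphisms of $K$ that map $M$ into $M$. Suppose that the orbit closure
of $xM$ contains the identity of $K/M$. Then $\{p\in E\mid p(x)\in M\}$ is
a non-empty closed subsemigroup, so it contains an idempotent $u$. The
point $y=x^{-1}u(x)$ satisfies $u(y)=e$, and $u(y)$ lies in the orbit
closure of $y$. Hence $y=e$, that is, $x=u(x)\in M$.
\end{proof}

The next proof combines the description of the duals of quotient groups
\cite[\S28]{HR} with the argument behind the ergodicity criterion of Halmos
and Kaplansky (see \cite[Theorem 2.1]{Be}).

\begin{lemma}\label{one}
Let $\ap$ be distal on a compact group $K$, and let $A\subset\hat K$ be
non-trivial, tensor closed and $\ap$-invariant. Then $A\cap\hat K_\ap$ is
non-trivial.
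\end{lemma}

\begin{proof}
One non-trivial element of $A$ generates a countable $\ap$-invariant tensor
closed set, so we may assume that $A$ is countable. Then
$L=K/\bigcap_{\chi\in A}\ker\chi$ is non-trivial and metrizable, and $\ap$
is distal on $L$ by Lemma \ref{quot}. The matrix coefficients belonging to
$A$ span a self-adjoint unital algebra that separates the points of $L$,
and so is dense in $C(L)$. A character in $\hat L\setminus A$ would be
orthogonal to this algebra. Hence $\hat L=A$.

Let $(V_i)$ be a decreasing base of open neighbourhoods of $e$ in $L$. By
distality, the invariant open sets $\bigcup_{k\in{\mathbb Z}}\ap^k(V_i)$
decrease to $\{e\}$. One of them therefore has normalized Haar measure
strictly between $0$ and $1$. Let $f=\sum_{\chi\in A}f_\chi$ be the
Peter--Weyl decomposition of its indicator function. Since $f$ is not
almost everywhere constant, $f_\chi\neq0$ for some $\chi\neq1$. Since $f$
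is invariant, $\|f_{\ap^k\chi}\|_2=\|f_\chi\|_2$ for all $k$. These norms
are square summable over $A$, so the orbit of $\chi$ is finite.
\end{proof}

\section{Finite orbits}

In this section groups act on sets, and distality plays no part. We begin
with the version of Dietzmann's lemma. Its proof is the usual rearrangement
of words, except that the set $S$ may be infinite: only $Sx$ has to be
finite.

\begin{lemma}\label{sort}
Let a group $Q$ act on a set $X$, let $x\in X$, and let $S=S^{-1}$ be a
conjugation-invariant subset of $Q$. Suppose that
$Sx=\{t_1x,\ldots,t_kx\}$ with distinct $t_1,\ldots,t_k\in S$. Then
$$\gen{S}x=\gen{t_1}\cdots\gen{t_k}x.$$
\end{lemma}

\begin{proof}
Give $t_j$ the rank $j$, and all other elements of $S$ the rank $k+1$. A
point $y\neq x$ of $\gen{S}x$ can be written as $s_1\cdots s_lx$ with
$s_i\in S$. Keeping $l$ fixed, choose such an expression whose sequence of
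ranks is lexicographically least. The ranks are non-decreasing, since we
are free to replace a pair $s_i,\,s_{i+1}$ by
$s_{i+1},\,s_{i+1}^{-1}s_is_{i+1}$. The last rank is at most $k$, since we
are free to replace $s_l$ by a $t_j$ with $t_jx=s_lx$. Thus
$y=t_1^{n_1}\cdots t_k^{n_k}x$ for some $n_j\geq0$.
\end{proof}

If a topological group acts on $X$ with open stabilizers, then $Cx$ is
finite for every $x\in X$ and every relatively compact set $C$, because $C$
is covered by finitely many cosets of the stabilizer of $x$. This is the
familiar link between relatively compact conjugacy classes and bounded
automorphisms of graphs (see \cite{Mo}).

\begin{lemma}\label{fc}
Let $Q$ be a compactly generated locally compact group with relatively
compact conjugacy classes. There is a finite set $F\subset Q$ such that,
whenever $Q$ acts on a set $X$ with open stabilizers,
\begin{enumerate}
\item[(i)] $X_\ap$ is $Q$-invariant for every $\ap\in Q$;
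\item[(ii)] $X_Q=\bigcap_{\ap\in F}X_\ap$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in X_\ap$ and $g\in Q$, and let $D$ be the conjugacy class of
$g$. For all $k\in{\mathbb Z}$,
$$\ap^kgx=(\ap^kg\ap^{-k})\,\ap^kx\in D\gen{\ap}x,$$
and the set on the right is finite.

(ii) Let $C=C^{-1}$ be a compact neighbourhood of $e$ that generates $Q$.
By compactness, $C^2\subset CF$ for some finite set $F=F^{-1}$. Then
$C^{l+1}\subset CF^l$ for all $l\geq1$, so $Q=C\gen{F}$. Let $S$ be the
union of the conjugacy classes of the elements of $F$. It is relatively
compact, and $Q=C\gen{S}$.

The set $Y=\bigcap_{\ap\in F}X_\ap$ contains $X_Q$ and is $Q$-invariant by
(i). The elements of $F$ have only finite orbits on $Y$, and hence so do
their conjugates, the elements of $S$. For $x\in Y$ the set $Sx$ is finite,
so Lemma \ref{sort} gives $t_1,\ldots,t_k\in S$ with
$Qx=C\gen{t_1}\cdots\gen{t_k}x$. Each of the factors $C$ and $\gen{t_j}$
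takes finite subsets of $Y$ to finite subsets of $Y$. Thus $x\in X_Q$.
\end{proof}

\section{Distal actions}

In this section we combine Lemmas \ref{one} and \ref{fc} to prove Raja's
Theorem.

\begin{proposition}\label{orbit}
Every generalized $\FC$-group $\Ga$ has a finite subset $F$ with the
following property. If $\Ga$ acts on a non-trivial compact group $K$ and
every element of $F$ is distal on $K$, then $\hat K_\Ga$ is non-trivial.
\end{proposition}

\begin{proof}
We use induction on the length $n$ of the series of $\Ga$. If $n=0$, then
$\hat K_\Ga=\hat K$ is non-trivial. For $n\geq1$ put $N=\Ga_1$. Let $F$
consist of the finite set given by induction for $N$, together with lifts
$\ap_1,\ldots,\ap_m\in\Ga$ of the finite set given by Lemma \ref{fc} for
$Q=\Ga/N$. Suppose that the elements of $F$ are distal on $K$, and put
$$A_0=\hat K_N,\qquad A_j=A_{j-1}\cap\hat K_{\ap_j}\quad(1\leq j\leq m).$$
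All these sets are tensor closed. The set $A_0$ is non-trivial by
induction, and it is $\Ga$-invariant because $N$ is normal.

The group $Q$ acts with open stabilizers on the set $X$ of $N$-orbits in
$A_0$. These $N$-orbits are finite. So a character $\chi\in A_0$ has a
finite orbit under a subgroup of $\Ga$ exactly when the point $N\chi$ of
$X$ does. Lemma \ref{fc} therefore says that every $A_j$ is $\Ga$-invariant
and that $A_m=\hat K_\Ga$. By Lemma \ref{one}, $A_j$ is non-trivial
whenever $A_{j-1}$ is. Hence $A_m$ is non-trivial.
\end{proof}

\begin{theorem}\label{main}
Let $\Ga$ be a generalized $\FC$-group, and let $F\subset\Ga$ be the finite
set of Proposition \ref{orbit}. For every action of $\Ga$ on a compact
group $K$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\Ga$ is distal on $K$;
\item[(2)] every $\ap\in\Ga$ is distal on $K$;
\item[(3)] every $\ap\in F$ is distal on $K$.
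\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3), and suppose that
$e\in\overline{\Ga x}$ for some $x\neq e$. Let $L$ be the closed subgroup
generated by $\Ga x$. It is $\Ga$-invariant, and by Proposition
\ref{orbit} some $\chi\neq1$ in $\hat L$ has a finite orbit. As in
\cite[Proposition 2.1]{RS}, we take the sum $\psi$ of this orbit. It is
$\Ga$-invariant, and it is the character of a non-trivial
finite-dimensional unitary representation $\rho$ of $L$.

Now $\psi$ is constant on $\Ga x$, and by continuity its value there is
$\psi(e)=\dim\rho$. The only unitary matrix whose trace equals its size is
the identity. So $\rho$ is trivial on $\Ga x$, and hence on $L$. This is a
contradiction.
\end{proof}

\section{Finite-dimensional compact groups}

In this section we prove Theorems 4.3 and 4.2 of \cite{Ra1}. The methods
are well known, and we claim no novelty for them.

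Let $K$ be a compact connected abelian group of finite dimension $r$. Then
$\hat K$ is a torsion-free abelian group of rank $r$, which we write
additively, and its subgroups are tensor closed. Automorphisms of $K$ act
linearly on the $r$-dimensional rational vector space
$V=\hat K\otimes{\mathbb Q}$. The first proof uses Burnside's trace
argument; compare \cite{CG2} for tori.

\begin{theorem}
Let $\Ga$ be any group of distal automorphisms of a compact connected
finite-dimensional group $K$. Then $\Ga$ is distal on $K$.
\end{theorem}

\begin{proof}
Suppose first that $K$ is abelian. We use induction on $r$, the case $r=0$
being trivial. Let $\ap\in\Ga$, and let $p\in{\mathbb Q}[t]$ be an
irreducible factor of its characteristic polynomial on $V$. By Lemma
\ref{one}, the non-zero subgroup $\hat K\cap\ker p(\ap)$ contains a
non-zero vector fixed by some $\ap^k$ with $k\geq1$. So $p$ divides
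$t^k-1$. Thus all eigenvalues of $\ap$ are roots of unity, and its trace on
any invariant subspace of $V$ is an integer in $[-r,r]$.

Let $W$ be a minimal non-zero $\Ga$-invariant subspace of $V$, and let
$R\subset{\rm End}(W)$ be the span of $\Ga|_W$. The algebra $R$ is simple,
since it is finite-dimensional and has a faithful simple module. The ideal
$\{a\in R\mid\tr(ab)=0\text{ for all }b\in R\}$ does not contain $1$, so it
is zero. Choose a basis $\beta_1,\ldots,\beta_d$ of $R$ inside $\Ga|_W$.
Then each $\ap\in\Ga|_W$ is determined by the integers
$\tr(\ap\beta_i)\in[-r,r]$, so $\Ga|_W$ is finite.

Let $L\subset K$ be the annihilator of $W\cap\hat K$. Then $\Ga$ acts on
$K/L$ through a finite group, so $e\in\overline{\Ga x}$ forces $x\in L$.
Since $\hat L$ embeds in $V/W$, the group $L$ is connected and has
dimension less than $r$. By induction, $x=e$.

In general, the commutator subgroup $K'$ of a compact connected
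finite-dimensional group is a compact connected semisimple Lie group
\cite[Chapter 9]{HM}. By Lemma \ref{quot} and the abelian case, $\Ga$ is
distal on $K/K'$. It is distal on $K'$ because it preserves the Riemannian
metric given by the Killing form. Hence it is distal on $K$.
\end{proof}

A group of automorphisms is \emph{ergodic} on $K$ if every invariant Borel
set is null or conull for Haar measure. For $K$ and $V$ as at the start of
this section, this holds if and only if no non-zero vector of $V$ has a
finite orbit \cite[Theorem 2.1]{Be}. The next theorem is due to Berend
\cite{Be} when $\Ga$ is abelian; see \cite{BG} for a related theorem on
solvable groups.

\begin{theorem}
Let $\Ga$ be a nilpotent group of automorphisms of a compact connected
finite-dimensional abelian group $K$. If $\Ga$ is ergodic on $K$, then so
is some $\ap\in\Ga$.
\end{theorem}

\begin{proof}
Let $G$ be the Zariski closure of $\Ga$ in $GL(V_{\mathbb C})$, where
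$V_{\mathbb C}=V\otimes{\mathbb C}$. Its identity component $G^0$ is
connected and nilpotent, so it is the direct product of an algebraic torus
$T$ and a unipotent group $U$ \cite[\S19.2]{Hu}. The subgroup $\Ga\cap G^0$
has finite index in $\Ga$. By ergodicity it fixes no non-zero vector of
$V$, and hence, its matrices being rational, none of $V_{\mathbb C}$. The
group $U$ preserves the fixed space of $T$, and it has a non-zero fixed
vector in every non-zero invariant subspace \cite[\S17.5]{Hu}. So the fixed
space of $T$ is zero, that is, the weights $\lambda_1,\ldots,\lambda_r$ of
$T$ on $V_{\mathbb C}$ are all non-trivial.

Let $q\geq1$ be a common multiple of the orders of the finitely many roots
of unity of degree at most $r$ over ${\mathbb Q}$. The irreducible variety
$T$ is not the union of its proper closed subgroups $\ker\lambda_i^q$.
Hence $\det(g^q-1)$ does not vanish identically on $G$, and by density
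$\det(\ap^q-1)\neq0$ for some $\ap\in\Ga$. The eigenvalues of $\ap$ have
degree at most $r$, so none of them is a root of unity. Thus $\ap$ is
ergodic.
\end{proof}

\end{document}
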